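\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\allowdisplaybreaks

\begin{document}
\title{How far does the toothpaste come out?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simple exclusion process on $\ZZ$, with rates $p$ to the right and $1-p$ to the left, started from the step configuration and conditioned to be back there at time $t$. For $p=1/2$, Ferrari and Martin showed that the maximal distance of this bridge from its starting state has order $t$. We prove a central limit theorem for this distance, with fluctuations of order $t^{3/4}$, and show that the return probability is asymptotic to a constant times $t^{1/4}\exp(-\zeta(3/2)\sqrt{t/2\pi})$. Both results extend to the whole window $p=1/2+O(t^{-1/2})$. Outside that window we find the maximal distance to first order, for every $p=p(t)$ bounded away from $0$ and $1$.
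\end{abstract}

\section{Introduction}
How far does a process travel if it must be home at time $t$, and how much does that distance vary? Ferrari and Martin \cite{FM} considered the first question for the simple exclusion process $(X_u)$ on $\ZZ$. Particles jump onto empty neighbouring sites, at rate $p$ rightwards and $1-p$ leftwards. The initial state $O$ has particles at exactly the negative sites, and the \emph{bridge} is the process on $[0,t]$ given $X_t=O$. Let $D_u$ be the least number of jumps leading from $O$ to $X_u$.

For $p=1/2$, they bounded $-t^{-1/2}\log\PP(X_t=O)$ asymptotically between $0.4775$ and $1.2825$, and placed $t^{-1}\max_uD_u$ for the bridge between two positive constants. For fixed $p\ne1/2$ they showed that $\max_u D_u\sim c(p)\log t$, where $c(p)=1/|\log\frac{1-p}p|$.

We let $p$ depend on $t$, and measure the asymmetry by
\[
a=\frac{\sqrt t}{2}\left|\log\frac{1-p}{p}\right|.
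\]
When $a$ converges to a finite limit, we prove for the bridge that
\[
\frac{\max_uD_u-\Delta(a)t}{t^{3/4}}
\]
is asymptotically normal, with a positive variance (Theorem \ref{main}). The constant $\Delta(a)$ is the area of an explicit limit shape, and the variance comes from a linear equation. The same theorem gives $\PP(X_t=O)$ up to a factor $1+o(1)$. In the symmetric case it reads
\begin{equation}\label{symm}
\PP(X_t=O)\sim K\,t^{1/4}\exp\Big(-\frac{\zeta(3/2)}{\sqrt{2\pi}}\sqrt t\Big),\qquad 0<K<\infty .
\end{equation}
When $a\to\infty$, the maximal distance is asymptotic to
\[
\Big(\frac{\pi c(p)}{\sqrt6}+\sqrt{c(p)\log t}\Big)^2
\]
(Theorem \ref{strong}). So there are two crossovers between the regimes of \cite{FM}, at $|p-1/2|\asymp t^{-1/2}$ and at $|p-1/2|\asymp1/\log t$.

The exponential rate in (\ref{symm}) comes from the current generating function of Derrida and Gerschenfeld \cite{DG}. St\'ephan \cite[(25)]{St} predicted the power $t^{1/4}$, from a formal cutoff in a trace expansion and from numerics. The equations for the limit shape are those of macroscopic fluctuation theory. Mallick, Moriya and Sasamoto \cite{MMS} solved them for $a=0$ by inverse scattering, with explicit profiles at the initial and final times. Krajenbrink and Le Doussal \cite{KLD} found a Lax pair and current rate functions for $a\ne0$. Our formula for the shape was suggested by the Wiener--Hopf structure of these integrable systems, but we verify it directly.

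Fluctuations require control of the conditioning up to a factor $1+o(1)$, which large deviation estimates do not give. We use the change of measure of Kipnis, Olla and Varadhan \cite{KOV}, and an integration by parts in the manner of Jara and Menezes \cite{JM}. (Dagallier \cite{Da} used relative entropy to study fluctuations on a ring with an atypical current.) The main point here is that, for $p\le1/2$, the quadratic term left by the change of measure has a favourable sign. An argument of Nash type \cite{Na} then gives $L^2$ bounds despite the singular initial state, and these allow us to join the two halves of the bridge.

Section \ref{prelim} collects some known facts. Section \ref{weak} treats bounded $a$, including $p=1/2$, and Section \ref{large} treats $a\to\infty$. Section \ref{open} lists some questions.

\section{Notation and Preliminaries}\label{prelim}
Let $\cU_0\subset\{0,1\}^\ZZ$ be the set of states reachable from $O$. The distance of $\eta\in\cU_0$ from $O$ is $D(\eta)=\sum_i(i+\half)(\eta_i-O_i)$. Write $\eta\preccurlyeq\eta'$ if, for every $k$, the $k$th rightmost particle of $\eta$ is weakly to the left of that of $\eta'$.

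\begin{lemma}[{\cite[Lemmas 2.1, 2.4, 2.5 and Theorem 4.1]{FM}}]\label{facts}$\,$
\begin{enumerate}[(i)]
\item States with $D=k$ correspond to partitions of $k$. Each allows at most $\sqrt{2k}$ leftward jumps.
\item The basic coupling preserves $\preccurlyeq$, even if the lower process has smaller rightward and larger leftward rates. In particular $\PP^\eta(X_u=O)\le\PP(X_u=O)$.
\item The bridge is dominated by the unconditioned process.
\item The parameters $p$ and $1-p$ give the same bridge, and $\PP_p(X_t=O)=e^{-(2p-1)t}\PP_{1-p}(X_t=O)$.
\end{enumerate}
\end{lemma}

By (iv) we take $p\le1/2$ in all proofs. The process is reversible for the weights $e^{-2aD/\sqrt t}$, so the bridge is invariant under time reversal.

We use standard interior $W^{2,1}_q$ and Schauder estimates for parabolic equations, the martingale central limit theorem, Rosenthal's inequality, and the local limit theorem for Bernoulli sums. The last says that a sum $S$ of independent Bernoulli variables with variance $V$ satisfies $\sqrt{2\pi V}\,\PP(S=k)=e^{-(k-\EE S)^2/2V}+o(1)$, uniformly as $V\to\infty$.

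\section{$p=1/2+O(t^{-1/2})$}\label{weak}
For a function $f(x,s)$ on $\RR\times(0,1)$, put
\[
\check f(x,s)=f(-x,s),\qquad f^*(x,s)=f(x,1-s),\qquad \hat f(x,s)=f(-x,1-s).
\]
For $a>0$, let $\sB$ be a Brownian motion with drift $a$ started at $0$, and set
\[
\Phi(x,s)=a^{-1}\PP\big(\sB_m>0\text{ and }\sB_{m-1+s}>x\text{ for all integers }m\ge1\big).
\]
For $a=0$, take the limit as $a\downarrow0$. Define
\begin{gather*}
H=\log(\Phi^*/\hat\Phi),\qquad \Lambda=H+H^*-2ax,\qquad \rho=(1+e^{-\Lambda})^{-1},\\
\sigma=\rho(1-\rho),\qquad b=H_x-a,\qquad \gamma=\half H_x^2-aH_x,\\
d(s)=\int x\,(\rho(x,s)-1_{x<0})\,dx,\qquad \Delta(a)=d(\half),\\
\cI(a)=\frac1{\sqrt{2\pi}}\sum_{m\ge1}m^{-3/2}\int_0^1e^{-ma^2u^2/2}\,du .
\end{gather*}
The variance $v(a)\in(0,\infty)$ is defined in (\ref{variance}) below.

\begin{theorem}\label{main}
Let $t\to\infty$ with $a\to a_\infty\in[0,\infty)$.
\begin{enumerate}[(a)]
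\item There is a constant $K(a_\infty)\in(0,\infty)$ such that
\[
\PP(X_t=O)\sim K(a_\infty)\,t^{1/4}\exp\big(-\cI(a)\sqrt t-(2p-1)^+t\big).
\]
\item Given $X_t=O$, we have $t^{-3/4}(\max_uD_u-D_{t/2})\to0$ in probability, and
\[
t^{-3/4}\Big(\max_{u\le t}D_u-\Delta(a)t\Big)\Longrightarrow N(0,v(a_\infty)).
\]
\item Given $X_t=O$, for fixed $x\in\RR$ and $s\in(0,1)$, the number of particles to the right of $x\sqrt t$ at time $st$ is $\sqrt t\int_x^\infty\rho(z,s)\,dz+O_\PP(t^{1/4})$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Constants $c,C>0$ are uniform for bounded $a$.

\subsection{The limit shape}
Put $\tau=\sqrt{s\wedge(1-s)}$, $y=x/\tau$ and $\jy=1+|y|$. We write $f\in\cS^m$ if $|\partial_x^i\partial_s^jf|\le C_{ij}\tau^{m-i-2j}\jy^{C_{ij}}$ for all $i,j\ge0$.

\begin{lemma}\label{shape}
The function $H$ is odd in $x$, depends continuously on $a\ge0$, and satisfies
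\begin{gather}
H_s+\half H_{xx}+(1-2\rho)\gamma=0,\label{Heq}\\
-H^*_x\asymp s^{-1/2}(1+|x|s^{-1/2}).\label{slope}
\end{gather}
Moreover $H\in\cS^0$ on $(0,1)$, and $H\in\cS^1$ on $(0,2/3]$.
\end{lemma}
\begin{proof}
First let $a>0$. Let $T$ be the first time at which a constraint in the definition of $\Phi$ fails. Girsanov's formula with drifts $a$ and $-a$ gives
\[
\Phi=2a^{-1}\EE_0\big[\sinh(-a\sB_T)\,e^{-a^2T/2}\big],
\]
where $\EE_0$ refers to drift zero. We have $\sB_T\le x^+$, and the undershoot of $\sB_T$ below $\min(x,0)$ is dominated by the modulus of a standard normal variable. So $\Phi$ extends continuously to $a=0$.

The same formula shows that the walk $(\sB_m)$ started at $z\ge0$ stays positive with probability at most $Ca(1+z)$. Conditioning on $\sB_s$ gives the upper bound in
\begin{equation}\label{gauss}
ce^{-C(x^+)^2/s}\le\Phi\le Ce^{-c(x^+)^2/s}.
\end{equation}
For the lower bound, require $\sB_s>x^+$, $\sB_1>x^++1$, and $\sB_u>x^+$ for all real $u\ge1$. Given the first two conditions, the last has probability at least $1-e^{-2a}$.

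To find an equation for $\Phi$, write the $m$th non-integer constraint as $\sB_{s_m}>x_m$, and vary the pairs $(x_m,s_m)$ separately. Let $f_m(z)$ be the density of $\sB_{s_m}$ on the event that all earlier constraints hold. Let $g_m(z)$ be the probability of all later ones given $\sB_{s_m}=z$. Then $a\Phi=\int_{x_m}^\infty f_mg_m$, and the forward and backward heat equations give
\[
\partial_{x_m}(a\Phi)=-f_mg_m,\qquad(\partial_{s_m}-\half\partial_{x_m}^2+a\partial_{x_m})(a\Phi)=f_mg_m',
\]
evaluated at $x_m$. For $m'>m$ we also have $-\partial_{x_m}\partial_{x_{m'}}(a\Phi)=f_m\partial_{x_{m'}}g_m$. At the original values of the constraints, $g_m(x)=a\hat\Phi$. Summing, with $U=\sum_mf_m(x)$, we get
\[
\Phi_x=-U\hat\Phi,\qquad\Phi_s-\half\Phi_{xx}+a\Phi_x=U\hat\Phi_x.
\]
Termwise differentiation is valid: the probability that the first failure occurs at step $m$ is exponentially small in $m$, and differentiating it inserts a polynomial in the Gaussian increments whose $L^2$ norm is polynomial in $m$.

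Put $\ell=\log\Phi$ and $k=-\ell_x=U\hat\Phi/\Phi$. Then
\begin{equation}\label{leq}
\ell_s=\half\ell_{xx}+\half k^2+ak+k\hat k.
\end{equation}
Reversing in time the paths counted by $U$, and using Girsanov's formula, gives $\check U=e^{-2ax}U$. Hence $k\hat k=U\hat U$ is even in $x$, and $\check k/k=e^\Lambda$. That is, $1-2\rho=(k-\check k)/(k+\check k)$. Now $H^*=\ell-\check\ell$, so subtracting from (\ref{leq}) its reflection in $x$ gives
\[
\partial_sH^*-\half H^*_{xx}=\half(k-\check k)(k+\check k+2a)=(1-2\rho)\gamma^*.
\]
This is (\ref{Heq}).

By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, $\ell$ is concave in $x$. With (\ref{gauss}), this gives $0\le k\le Cs^{-1/2}(1+|x|s^{-1/2})$ everywhere, and $k\ge cx/s$ for $x\ge C\sqrt s$. For $0\le x\le C\sqrt s$ we have $k\ge cU\ge cf_1(x)\ge cs^{-1/2}$. This proves (\ref{slope}).

Now rescale a parabolic cylinder of radius $c\tau/\jy$ about $(x,s)$ to unit size. There $\ell$ and $\hat\ell$ have bounded $x$-derivatives, and by (\ref{leq}) they solve heat equations whose right-hand sides are polynomials in those derivatives. Testing against a bump function bounds their oscillation in time. Interior estimates, applied repeatedly, then bound all their derivatives. So $H\in\cS^0$. For $s\le2/3$, (\ref{slope}) gives $|H|\le C\tau\jy^2$. Viewing (\ref{Heq}) as a linear equation for $H$ with drift $(1-2\rho)(\half H_x-a)$ then gives $H\in\cS^1$. All bounds are uniform in $a$, so everything passes to $a=0$.
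\end{proof}

It follows that $-\Lambda_x\asymp\jy/\tau$ and $ce^{-Cy^2}\le\sigma\le Ce^{-cy^2}$. For $s\le2/3$ we have $\tau^2\gamma^*\asymp\jy^2$ and $0<\gamma\le C\jy^2$. Also (\ref{Heq}) and its time reversal give
\begin{equation}\label{cont}
\rho_s=-j_x,\qquad j=-\half\rho_x+\sigma b=\half\sigma(H_x-H_x^*).
\end{equation}
These bounds justify the integrations by parts below. Double integrals are over $\RR\times(0,1)$.

\begin{lemma}\label{action}
We have $\half\iint\sigma H_x^2=\cI(a)$. The function $d$ is strictly concave, with its maximum at $1/2$.
\end{lemma}
\begin{proof}
Let $F(a)=\half\iint\sigma H_x^2$. Take two values $a_1,a_2$, and integrate $\frac d{ds}\int H_1(\rho_2-\rho_1)\,dx$ over $(0,1)$. The boundary terms vanish. Using $(1-2\rho_1)(\rho_2-\rho_1)=\sigma_2-\sigma_1+(\rho_2-\rho_1)^2$, we obtain
\[
F(a_1)=\iint\Big[\sigma_2\big(H_{1,x}H_{2,x}-\half H_{1,x}^2+(a_1-a_2)H_{1,x}\big)-\gamma_1(\rho_2-\rho_1)^2\Big].
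\]
So $F(a_1)-F(a_2)\le(a_1-a_2)\iint\sigma_2H_{1,x}$. Exchanging the indices shows that $F'=\iint\sigma H_x$. Next,
\[
\frac d{ds}\int xH\rho_x\,dx=\int(\sigma\gamma-2H_xj)\,dx=\int\sigma\big(H_xH_x^*-\half H_x^2-aH_x\big)dx.
\]
Hence $(aF)'=\iint\sigma H_xH_x^*=\iint k\hat k=\iint U\hat U$ for $a>0$.

Consider paths with $\sB_m=0$ and $\sB_1,\dots,\sB_{m-1}>0$, and split them at the minimum of $\sB_s,\dots,\sB_{m-1+s}$. This shows that $\int U\hat U\,dx$ is the sum over $m\ge1$ of the densities of these events. By cyclic symmetry of the increments, the $m$th density is $m^{-1}(2\pi m)^{-1/2}e^{-ma^2/2}$. Thus $F=\cI$.

Finally $d'=\int j=\half+\int\sigma b$. Differentiating again, and using $2\gamma=b^2-a^2$ and $\rho_x=\sigma(b+b^*)$,
\[
d''=\int\rho_x(\rho_xb-2\sigma b^2+2\sigma\gamma)\,dx=\int\sigma\rho_x(bb^*-a^2)\,dx<0,
\]
since $b,b^*<-a$. Also $d(s)=d(1-s)$.
\end{proof}

We next find the linear response of the shape to a weight on the area at time $1/2$.

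\begin{lemma}\label{linear}
There is a unique function $A$, odd in $x$ and with $|A|\le C|x|$, such that
\begin{gather*}
A_s+\half A_{xx}+(1-2\rho)bA_x=2\sigma\gamma(A+A^*)\qquad(s\ne\half),\\
A(x,\half-)-A(x,\half+)=x.
\end{gather*}
It belongs to $\cS^1$ on each side of $s=1/2$, and is continuous in $a$.
\end{lemma}
\begin{proof}
On $x>0$, $s<1/2$, put $A_1=A$ and $A_2=-A^*$. The equation becomes
\begin{align*}
\partial_sA_1+\half A_1''+(1-2\rho)bA_1'+2\sigma\gamma(A_2-A_1)&=0,\\
-\partial_sA_2+\half A_2''+(1-2\rho)b^*A_2'+2\sigma\gamma^*(A_1-A_2)&=0.
\end{align*}
This describes a diffusion which moves forwards in time in state 1, moves backwards in state 2, and switches at rates $2\sigma\gamma$ and $2\sigma\gamma^*$. Given $\psi$ with $|\psi(x)|\le x$, let $A_i$ be the expected value of $\psi$ on arrival at time $1/2$ in state 1. Paths which first hit $x=0$ or $s=0$, or never arrive, contribute zero. Thus $A_i$ is a sum of Feynman--Kac solutions, indexed by the number of switches.

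For small $\ep>0$, the pair $(x,\ x-\ep x(s-\frac14)^+)$ is a supersolution. Indeed both drifts are negative, while on $[\frac14,\frac12]$ we have $(1-2\rho)b^*\le-cx$ and $\sigma\gamma^*\le C$. So the sum converges absolutely and is bounded by this pair, and its odd extension solves the system. The map $T:\psi\mapsto A_2(\cdot,\half)$ has norm at most $1-\ep/4$ for the norm $\sup|\psi(x)/x|$. The jump condition is $\psi+T\psi=x$, which a Neumann series solves.

Interior estimates on the cylinders used before give $A\in\cS^1$. Near $s=1/2$, apply them to $A+x1_{s>1/2}$ and its $x$-derivatives; this function solves the equation across $s=1/2$ with an added source that is smooth in $x$.

For uniqueness, (\ref{cont}) gives $\sigma_s=\half\sigma_{xx}-(\sigma(1-2\rho)b)_x+2\sigma^2(\gamma^*-\gamma)$. Hence
\[
\frac d{ds}\int\sigma A^2dx=\int\big[\sigma A_x^2+2\sigma^2(\gamma+\gamma^*)A^2+4\sigma^2\gamma AA^*\big]dx.
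\]
If $A$ has no jump, integrating over $(0,1)$ shows that (\ref{variance}) below vanishes, so $A=0$. Uniqueness and compactness give continuity in $a$.
\end{proof}

Define
\begin{equation}\label{variance}
v(a)=\iint\big[\sigma A_x^2+2\sigma^2\gamma(A+A^*)^2\big]\in(0,\infty).
\end{equation}
For small real $\kappa$, put $H^\kappa=H+\kappa A$, and build $\Lambda^\kappa,\rho^\kappa,\sigma^\kappa,b^\kappa,\gamma^\kappa$ from it as before. Then $\Lambda^\kappa$ is odd in $x$ and continuous in $s$, and the Gaussian bounds on $\sigma$ persist. Equation (\ref{Heq}) holds with error $O(\kappa^2\jy^C)$, and $\rho_s=-j_x$ holds with error $O(\kappa^2\sigma\jy^C)$. Set
\[
e(s)=\int\big[H^\kappa_s(\rho^\kappa-1_{x<0})-\half H^\kappa_x\rho^\kappa_x+\sigma^\kappa\gamma^\kappa\big]dx\qquad(s\ne\half).
\]
The last two terms add up to $-\half\sigma^\kappa H^\kappa_xH^{\kappa*}_x$, which is symmetric in time. Therefore
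\begin{equation}\label{esym}
e(s)-e(1-s)=\frac d{ds}\int\log(1+e^{-|\Lambda^\kappa|})\,dx.
\end{equation}
We also claim that
\begin{equation}\label{expand}
\int_0^1e(s)\,ds=-\cI(a)+\kappa\Delta(a)+\half\kappa^2v(a)+O(|\kappa|^3).
\end{equation}
To see this, expand the polynomial integrand in $\kappa A$ and $\rho^\kappa-\rho=\kappa\sigma(A+A^*)+O(\kappa^2)$. By (\ref{cont}), the constant term is $-\half\iint\sigma H_x^2$. The term linear in $\rho^\kappa-\rho$ vanishes by (\ref{Heq}). The term linear in $\kappa A$ is $\kappa\iint[A_s(\rho-1_{x<0})+A_xj]$, which equals $\kappa d(\half)$ by the jump condition. The three quadratic terms are $\kappa^2$ times the integrals of $\half\sigma A_x^2$, $2\sigma^2\gamma(A+A^*)^2$ and $-\sigma^2\gamma(A+A^*)^2$.

\subsection{Change of measure}
Put $N=\sqrt t$, $\eta(s)=X_{ts}$ and $x_i=(i+\half)/N$. Fix $\lambda\in\RR$ and take $\kappa=\lambda N^{-1/2}$. From now on we drop the superscript $\kappa$, and write $f_i=f(x_i,s)$ and $\nabla_if=f_{i+1}-f_i$. All estimates are for $t$ large depending on $\lambda$, with constants not depending on $\lambda$.

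Let $n=N\tau$, $n_0=\log\log N$ and $s_0=(n_0/N)^2$. Fix $\delta>0$, small compared with the finitely many exponents $C$ that occur below. The \emph{window} at time $s\in[s_0,1-s_0]$ is $\{i:|y_i|\le n^\delta\}$; at other times we use the window of time $s_0$. Let $\Omega_s$ be the set of states in $\cU_0$ equal to $O$ outside the window. Let $\cC_s$ be the event that $\eta(u)\in\Omega_u$ for all $u\le s$.

Let $\PP^+$ be the law under which, for $s\in[s_0,2/3]$, the rightward and leftward rates across the bond $(i,i+1)$ are multiplied by $e^{\nabla_iH}$ and $e^{-\nabla_iH}$. We follow this process only while $\cC_s$ holds. Its generator, on the time scale $s$, is $L^+$.

\begin{lemma}\label{confine}
$\PP^+(\cC_{2/3})\to1$ and $\PP(\cC_1\mid X_t=O)\to1$.
\end{lemma}
\begin{proof}
On bonds meeting the window, $\nabla_iH\le0$. So by Lemma \ref{facts} both processes are dominated by the symmetric process. In the stirring construction of that process, each particle and each hole is a simple random walk. The probability that any of them crosses the origin and passes distance $cm^{1+\delta}$ by time $4m^2$ is thus at most $Ce^{-cm^{2\delta}}$. Sum over $m=2^jn_0$, and use time reversal for the second half of the bridge.
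\end{proof}

Let $\bar\nu_s$ be the product measure with densities $\rho_i$. Put $w_s=\bar\nu_s(\cU_0)$, $\nu_s=\bar\nu_s(\cdot\mid\cU_0)$ and $\xi_i=\eta_i-\rho_i$. We often omit $s$. Norms $\|\cdot\|_q$ refer to $\nu_s$, and $\|\cdot\|=\|\cdot\|_2$. Define
\[
\Gamma_H(\eta)=N^2\sum_i\big[p(e^{\nabla_iH}-1)\eta_i(1-\eta_{i+1})+(1-p)(e^{-\nabla_iH}-1)\eta_{i+1}(1-\eta_i)\big],
\]
\[
W=\Gamma_H(\eta)-\Gamma_H(\rho)+\sum_i\partial_sH_i\,\xi_i,\qquad W^*=\Gamma_{H^*}(\eta)-\Gamma_{H^*}(\rho)-\sum_i\partial_sH^*_i\,\xi_i.
\]
For a function $V(\eta,s)$ and $s\in[s_0,2/3]$, put
\[
\varphi^V_s(\eta)=\nu_s(\eta)^{-1}\,\EE^+\big[e^{\int_{s_0}^sV(\eta(u),u)du};\ \cC_s,\ \eta(s)=\eta\big],\qquad\varphi=\varphi^W .
\]

\begin{lemma}\label{glue}
Let $Z(\lambda)=\EE[e^{\lambda N^{-3/2}D_{t/2}};\ \cC_1,\ X_t=O]$. Uniformly in $s\in[1/3,2/3]$,
\[
Z(\lambda)=(1+o(1))\,w_s^{-1}\,e^{N\int_0^1e(u)du}\,\nu_s[\varphi_s\varphi_{1-s}].
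\]
\end{lemma}
\begin{proof}
Let $G_s(\eta)=\exp\sum_iH_i(\eta_i-O_i)$. Then $G_{1/2-}/G_{1/2+}=e^{\lambda N^{-3/2}D}$, and $G_{s_0}=1+o(1)$ uniformly on $\Omega_{s_0}$. If $L$ is the generator of $\eta(s)$, then $(\partial_s+L)G/G=W+\tilde e(s)$, where
\[
\tilde e(s)=\sum_i\partial_sH_i(\rho_i-O_i)+\Gamma_H(\rho).
\]
Since $p=(1+e^{2a/N})^{-1}$, each summand of $\Gamma_H(\rho)$, expanded about the midpoint of its bond, is even in $1/N$. As $H\in\cS^1$, Taylor's formula and the midpoint rule on each half-line give $\tilde e=Ne+O(\tau^{-1}n^{-1})$. Also $e$ is bounded on $(0,2/3]$. So $\int_{s_0}^s\tilde e=N\int_0^se+o(1)$.

Let $m_s(\eta)$ be the probability of $\cC_s\cap\{\eta(s)=\eta\}$, weighted by $e^{\lambda N^{-3/2}D_{t/2}}$ if $s>1/2$. Girsanov's formula gives $m_sG_s=(1+o(1))e^{N\int_0^se}\varphi_s\nu_s$. By reversibility, for $s\ne1/2$,
\[
Z(\lambda)=\sum_\eta m_sm_{1-s}e^{2aD/N},\qquad G_sG_{1-s}e^{-2aD/N}=\frac{w_s\,\nu_s(\eta)}{\bar\nu_s(O)}.
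\]
Finally $\log\bar\nu_s(O)=-N\int\log(1+e^{-|\Lambda|})dx+o(1)$. Apply (\ref{esym}). The case $s=1/2$ follows by continuity.
\end{proof}

\subsection{Inequalities for the Dirichlet form}
Here $s\in[s_0,2/3]$, so $n\ge n_0\to\infty$ and $\tau^2\asymp s$. Bonds are taken inside the window, and $h$ denotes a real function supported on $\Omega_s$.

Put $\beta=K_0\jy^{K_0}/n$. Call a sequence $g$ \emph{admissible} if $|\nabla^jg|\le K_0\jy^2\beta^j$ for $j=0,1,2$. Choose $K_0\ge1$ so that, in the window, $|\nabla^j\Lambda|\le\beta^j$ for $j=1,2,3$, and $\gamma$ and $\tau^2(\gamma^*+l\gamma)$ are admissible for $l=0,1,3$.

Divide each half of the window into intervals $B$, called \emph{blocks}, with $|B|\beta\asymp\vartheta$ on $B$. The small constant $\vartheta$ is chosen in Lemma \ref{form}. There are at most $n^{C\delta}$ blocks. Let $y_B$ be the value of $y$ at some site of $B$, and let $S_I=\sum_{i\in I}\xi_i$ for an interval $I$. Define
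\begin{gather*}
\cE(h)=\sum_i\nu\big[(h(\eta^{i,i+1})-h(\eta))^2\big],\qquad
\cM(h)=\sum_B\frac{\langle y_B\rangle^2}{|B|}\max_{I\subset B}\nu[S_I^2h^2],\\
\|h\|_*^2=\|h\|^2+n^2\cE(h)+\cM(h),\qquad [V]=\sup_h\frac{|\nu[Vh^2]|}{\|h\|_*^2},
\end{gather*}
where $\eta^{i,j}$ is $\eta$ with sites $i$ and $j$ exchanged. Then $\|\cdot\|_*$ is a norm. Since $\sum_B|B|\langle y_B\rangle^{-2}\le Cn$, every interval $I$ in the window satisfies
\begin{equation}\label{counts}
\|S_Ih\|^2\le Cn\,\cM(h).
\end{equation}
Also $\cM(h)\le\nu[\bar\cM h^2]$, where $\bar\cM=\sum_B\langle y_B\rangle^2|B|^{-1}\max_{I\subset B}S_I^2$.

\begin{lemma}\label{static}
On events depending on only one half-line, $\nu\le C\bar\nu$. For $2\le q<\infty$,
\begin{gather}
\Big\|\sum c_i\xi_i\Big\|_q+\Big\|\sum c_i\xi_i\xi_{i+1}\Big\|_q\le C_q\Big(\sum c_i^2\sigma_i\Big)^{1/2}+C_q\Big(\sum|c_i|^q\sigma_i\Big)^{1/q},\label{ros}\\
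\big\||I|^{-1}\max_{I'\subset I}S_{I'}^2\big\|_q\le C_qe^{-c_qy_B^2}\qquad(I\subset B).\label{tail}
\end{gather}
Moreover $\nu[e^{c\bar\cM}]\le C$, and in particular $\|1_{\Omega_s}\|_*\le C$.
\end{lemma}
\begin{proof}
Under $\bar\nu$, the number of particles on the right and the number of holes on the left are independent, with the same mean and with variance of order $n$. The local limit theorem gives $w_s\asymp n^{-1/2}$ and the first claim. So, by the triangle and Cauchy--Schwarz inequalities, it suffices to prove the rest under $\bar\nu$. There (\ref{ros}) is Rosenthal's inequality, applied separately to even and odd $i$.

Next, $\log\bar\nu[e^{u\xi_i}]\le\min(|u|,\sigma_iu^2e^{|u|})\le Cu^2\langle y_i\rangle^{-2}$. By Doob's inequality, $\chi=\langle y_B\rangle^2|I|^{-1}\max_{I'}S_{I'}^2$ has a uniformly exponential tail, and mean at most $Ce^{-cy_B^2}$. Cauchy--Schwarz gives (\ref{tail}) and $\bar\nu[e^{c\chi}]\le1+Ce^{-cy_B^2}$. Multiply over the blocks.
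\end{proof}

Put $\alpha_i=e^{-\nabla_i\Lambda}-1$ and
\begin{align*}
J_i&=\eta_i(1-\eta_{i+1})-e^{-\nabla_i\Lambda}\eta_{i+1}(1-\eta_i)\\
&=\xi_i-\xi_{i+1}+\alpha_i\big(\rho_{i+1}\xi_i-(1-\rho_i)\xi_{i+1}+\xi_i\xi_{i+1}\big).
\end{align*}
Suppose $\Xi_i$ does not depend on $\eta_i,\eta_{i+1}$. Pairing $\eta$ with $\eta^{i,i+1}$ and using Cauchy--Schwarz gives
\begin{equation}\label{ibp}
\Big|\nu\Big[h^2\sum\Xi_iJ_i\Big]\Big|\le C\,\cE(h)^{1/2}\,\nu\Big[h^2\sum\Xi_i^2\Big]^{1/2}.
\end{equation}
For example, take $m=\lfloor n^{3/4}\rfloor$. Then
\[
\xi_{i+1}=m^{-1}S_{[i+1,i+m]}+\sum_{l=1}^{m-1}(1-l/m)J_{i+l}+O(mn^{C\delta-1}).
\]
Multiply by $1$ or $\xi_i$ and use (\ref{counts}) and (\ref{ibp}); near the right edge of the window, average to the left instead. This gives
\begin{equation}\label{one}
[\xi_i]+[\xi_i\xi_{i+1}]\le n^{-1/5}.
\end{equation}

\begin{lemma}\label{identity}
Let $I$ be an interval, relabelled $\{1,\dots,m\}$. Suppose that on $I$ we have $|\nabla^j\Lambda|\le\beta^j$ for $j=1,2,3$ and $|\nabla^jg|\le\bar g\beta^j$ for $j=0,1,2$, with constants $\bar g$ and $\beta\le1/m$. Then
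\[
\sum_{i<m}g_i\xi_i\xi_{i+1}=\frac{g_1}m\Big(S_I^2-\sum_I\xi_i^2\Big)+\sum_{i<m}\Xi_iJ_i+E_I.
\]
Here $\Xi_i$ and $E_I$ depend only on sites of $I$, $\Xi_i$ does not depend on $\eta_i,\eta_{i+1}$, $\bar\nu[E_I]=0$, and
\begin{align*}
|\Xi_i|&\le C\bar g\big(|S_{[1,i-1]}|+|S_{[i+2,m]}|\big),\\
|E_I|&\le C\bar g\beta\Big(\frac1m\sum_{i=0}^m\big(S_{[1,i]}^2+S_{[i+1,m]}^2\big)+\sum_I\xi_i^2\Big).
\end{align*}
\end{lemma}
\begin{proof}
Call a term \emph{small} if it obeys the bound claimed for $E_I$. Write $S_i=S_{[1,i]}$, so $|S_i|\le m$. Suppose $l\in\{1,2\}$, $|c_i|\le C\bar g\beta m^{1-l}$ and $|\nabla_ic|\le C\bar g\beta m^{-l}$. Then
\begin{equation}\label{small}
\sum c_iS_{i-1}^l\xi_i,\quad\sum c_iS_i^l\xi_{i+1},\quad\sum c_iS_{i-1}^l\xi_{i+1}\quad\text{are small}.
\end{equation}
For the first two, use $(l+1)S_{i-1}^l\xi_i=S_i^{l+1}-S_{i-1}^{l+1}+O(m^{l-1}\xi_i^2)$ and sum by parts. The third differs from the second by a small term.

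Take $\omega_i=g_i(1-i/m)$ and $\Xi'_i=\omega_i(S_{i-1}-\half\alpha_iS_{i-1}^2)$, so that $\Xi'_1=\Xi'_m=0$. Summation by parts gives
\begin{align*}
\sum\Xi'_i(\xi_i-\xi_{i+1})={}&\sum\omega_i\xi_i\xi_{i+1}+\sum(\nabla_i\omega)S_i\xi_{i+1}-\sum\omega_i\alpha_iS_{i-1}\xi_i\xi_{i+1}\\
&-\half\sum\omega_i\alpha_i\xi_i^2\xi_{i+1}-\half\sum\nabla_i(\omega\alpha)S_i^2\xi_{i+1}.
\end{align*}
The last two sums are small. We have $\nabla_i\omega=-g_1/m+c_i$, with $c$ as in (\ref{small}) for $l=1$. So the second sum is $-\frac{g_1}{2m}(S_I^2-\sum\xi_i^2)$ plus a small term.

Now add the remaining parts of $\sum\Xi'_iJ_i$. The part with $\rho_{i+1}\xi_i-(1-\rho_i)\xi_{i+1}$ is small by (\ref{small}). The part with $\xi_i\xi_{i+1}$ cancels the third sum above, up to a small term. Hence
\[
\sum\omega_i\xi_i\xi_{i+1}=\frac{g_1}{2m}\Big(S_I^2-\sum\xi_i^2\Big)+\sum\Xi'_iJ_i+\text{small}.
\]
Add the mirror image of this identity, which has weights $g_ii/m$. Every term other than $E_I$ has mean zero under $\bar\nu$, so $E_I$ does too.
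\end{proof}

\begin{lemma}\label{form}
Let $g$ be admissible and $V=\sum g_i\xi_i\xi_{i+1}$. If $\vartheta$ is small enough, then
\[
|\nu[Vh^2]|\le\tfrac1{100}n^2\cE(h)+C\cM(h)+C\|h\|^2.
\]
If also $g\ge c_0\jy^2$ (with $\vartheta$ small depending on $c_0$), then
\[
\nu[Vh^2]\ge c\cM(h)-\tfrac1{100}n^2\cE(h)-C\|h\|^2.
\]
\end{lemma}
\begin{proof}
For the first bound, apply Lemma \ref{identity} to each block. For the second, first split each block into at most three intervals, one of which attains the maximum in $\cM(h)$. The terms $g_1S_I^2/|I|$ then contribute at most $C\cM(h)$ in the first case, and at least $c\cM(h)$ in the second.

By (\ref{ibp}), the terms $\Xi_iJ_i$ and the partial sums in $E_I$ contribute at most $C\vartheta(n^2\cE(h)+\cM(h))$. So far the constants do not depend on $\vartheta$. Since $\xi_i^2=\sigma_i+(1-2\rho_i)\xi_i$, the terms in $\xi_i^2$ and the bonds between intervals contribute, by (\ref{one}), at most
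\[
C\sum_B\langle y_B\rangle^2\big(\max_B\sigma\,\|h\|^2+n^{-1/5}\|h\|_*^2\big)\le C_\vartheta\|h\|^2+o(1)\|h\|_*^2.\qedhere
\]
\end{proof}

The next lemma says that a function of bounded $*$-norm is nearly a function of finitely many particle counts.

\begin{lemma}\label{compact}
For each $\ep>0$ there is an operator $\cK h(\eta)=\sum_{\eta'}\cK(\eta,\eta')h(\eta')\nu(\eta')$, with $0\le\cK\le C_\ep$, such that $\|h-\cK h\|\le\ep\|h\|_*$. In particular
\begin{equation}\label{nash}
\|h\|\le\ep\|h\|_*+C_\ep\|h\|_1.
\end{equation}
For fixed $s$, the kernel is uniformly within $o(1)$ on $\Omega_s^2$ of a bounded continuous function of finitely many variables $N^{-1/2}S_I(\eta)$, $N^{-1/2}S_{I'}(\eta')$. This function and the rescaled intervals depend only on $\ep$, $s$ and $a_\infty$.
\end{lemma}
\begin{proof}
Since $\nu(\Omega_s)\to1$, we may condition $\nu$ on $\Omega_s$. Cut the window at points spaced $\zeta$ apart in $y\in[-R,R]$, leaving two long end intervals. Let $\Pi$ be conditional expectation given the particle counts in these intervals. Let $\chi\in[0,1]$ be a continuous function of the variables $n^{-1/2}S_I$, equal to $1$ if all are at most $Q$ in modulus, and to $0$ if one exceeds $2Q$. By (\ref{counts}), $\|(1-\chi)h\|\le\ep\|h\|_*/8$ for $Q$ large depending on $R,\zeta$. We claim that
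\begin{equation}\label{poinc}
\|\chi(h-\Pi h)\|^2\le C(\zeta^2+R^{-2})\,n^2\cE(h)
\end{equation}
if $R$ is large, $\zeta R$ is small, and $n$ is large depending on $R,\zeta,Q$.

Given the counts, the intervals are independent, so it suffices to treat one interval $I$ holding $k$ particles. By the symmetry exchanging particles with holes and left with right, we may assume that either $I$ is an inner interval and $k\le|I|/2$, or $I$ is the right end interval. In the latter case $k\le Cne^{-cR^2}$ on the support of $\chi$.

Let $\pi_i\propto e^{\Lambda_i}$ be a probability on $I$. In both cases any $k$ sites have $\pi$-mass at most $2/3$; for the end interval, this is because $\max\pi_i\le CR/n$. Let each particle at rate 1 choose a site from $\pi$, and move there if the site is empty. This chain is reversible for the conditional law, which we also call $\nu$. Couple two states differing in the position of one particle by using the same choices. They never move further apart, and they coalesce at rate at least $1/3$. So the spectral gap is at least $1/3$:
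\[
\operatorname{Var}_\nu h\le3\sum_{i<j}\pi_i\,\nu\big[\eta_j(1-\eta_i)(h(\eta^{i,j})-h(\eta))^2\big].
\]
Pass from $\eta$ to $\eta^{i,j}$ by exchanging across the bonds $j-1,\dots,i$ and then $i+1,\dots,j-1$. Each step is trivial or a leftward jump, and $\Lambda$ is decreasing, so $\nu$ increases along the path. For an inner interval, Cauchy--Schwarz bounds the variance by $C|I|^2$ times the Dirichlet form in $I$.

In the end interval, $-\nabla\Lambda\ge\beta_0=cR/n$ and $k\beta_0\le1$. Before each use of bond $z$, at least $j-z-1-k$ leftward jumps have been made. So $\nu$ has grown by a factor at least $ce^{\beta_0(j-z)}$. Cauchy--Schwarz with weights $e^{\beta_0(j-z)/2}$, followed by summation over $j>z$, bounds the variance by $C\beta_0^{-2}$ times the Dirichlet form. This proves (\ref{poinc}). So we can arrange that $\|h-\chi\Pi h\|\le\ep\|h\|_*/4$.

Construct $\chi',\Pi'$ in the same way, with the cut points shifted by $\zeta/2$, and take $\cK=\chi\Pi\chi'\Pi'$. If $k$ and $k'$ are the two vectors of counts, its kernel is
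\[
\chi(k)\chi'(k')\frac{\nu(k,k')}{\nu(k)\nu(k')}.
\]
The pair $(k,k')$ determines the counts in the common refinement. Under $\bar\nu$ these counts are independent, each with variance of order $n$. Apply the local limit theorem. If each partition has $l$ cut points, the numerator is $O(n^{-l})$, and each factor in the denominator has order $n^{-l/2}$ on the support of $\chi\chi'$. For fixed $s$, the ratio converges uniformly there to a ratio of Gaussian densities.
\end{proof}

\subsection{Moment bounds}
Expand $W$ in the variables $\xi_i$. The coefficient of $\xi_i\xi_{i+1}$ is a discretisation of $-\gamma$, and that of $\xi_i$ is a discretisation of the left side of (\ref{Heq}). In the window the errors are $O(\tau^{-1}n^{C\delta-1})$, since $H\in\cS^1$ and $\kappa^2=O(1/N)$. The same holds for $W^*$ with errors $O(\tau^{-2}n^{C\delta-1})$. On $\Omega_s$, sites outside the window have $|\xi_i|\le Ce^{-cy_i^2}$, and contribute less than these errors times any negative power of $n$. By (\ref{one}),
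\begin{equation}\label{Wform}
\Big[W+\sum\gamma_i\xi_i\xi_{i+1}\Big]\le\tau^{-1}n^{-1/6},\qquad\Big[W^*+\sum\gamma^*_i\xi_i\xi_{i+1}\Big]\le\tau^{-2}n^{-1/6}.
\end{equation}
In particular $[W]\le Cs^{-1/2}$, by Lemma \ref{form}.

Let $\tilde W=(\nu L^+)/\nu-\partial_s\log\nu$. Since $(1-p)e^{-2a/N}=p$, we have $(\nu L^+)/\nu=\Gamma_{H^*}-\Gamma_H$. So $\tilde W=W^*-W+\text{constant}$. The constant is $-\nu[W^*-W]$, because $\nu[\tilde W]=0$. It is $O(1/s)$, by Lemma \ref{form} with $h=1_{\Omega_s}$; the complement of $\Omega_s$ has probability $O(e^{-cn^{2\delta}})$ and is negligible.

For $1<r\le2$ and $u,u'\ge0$, concavity gives
\[
ru(u'^{r-1}-u^{r-1})\le(r-1)\big(u'^r-u^r-(u'^{r/2}-u^{r/2})^2\big).
\]
With $h=(\varphi^V_s)^{r/2}$, the forward equation therefore gives
\begin{equation}\label{Lr}
\frac d{ds}\nu[h^2]\le(r-1)\big(\nu[\tilde Wh^2]-\cD(h)\big)+r\nu[Vh^2],\qquad\cD(h)=\tfrac14N^2\cE(h).
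\end{equation}
Changes of the window can only decrease $\nu[h^2]$.

\begin{lemma}\label{L2}
There is $s_2\in(0,1/3)$ with the following property. Suppose that either $V\in\{W,2W\}$ and $s'=2/3$, or $[V]\le s^{-3/4}$ and $s'\le s_2$. Then for $s\in[s_0,s']$,
\[
\|\varphi^V_s\|_1\le C,\qquad\|\varphi^V_s\|^2\le Cs^{-1/4},\qquad\int_{s_0}^{s'}\|\varphi^V_u\|_*^2\,du\le C.
\]
\end{lemma}
\begin{proof}
Put $z=\|\varphi^V_s\|_1$, $Y=\|\varphi^V_s\|^2$ and $X=\|\varphi^V_s\|_*^2$. Use (\ref{Lr}) with $r=2$. If $V=lW$, apply (\ref{Wform}) and the second part of Lemma \ref{form} with $g=\tau^2(\gamma^*+(2l-1)\gamma)$. In the other case take $g=\tau^2\gamma^*$, and absorb $W$ and $V$ by making $s_2$ small. In both cases $sY'\le CY-cX$.

By polarisation, $z'\le\nu[V\varphi^V]\le2[V]\,\|1_{\Omega_s}\|_*\sqrt X\le Cs^{-3/4}\sqrt X$. Using (\ref{nash}) to absorb $Y$, we get
\[
(z^2+s^{1/4}Y)'\le s^{-3/4}(Cz^2-cX).
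\]
At time $s_0$ we have $z\le1$ and $Y\le1/\min_{\Omega_{s_0}}\nu\le e^{Cn_0^2}=N^{o(1)}$, so $s_0^{1/4}Y\to0$. Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{later}
Fix $s_1\in(0,s_2]$. There are $q\in[2,\infty)$ and $C$, depending on $s_1$, such that the following hold for $s\in[s_1,2/3]$.
\begin{enumerate}[(i)]
\item $\EE^+[|f(\eta(s))|;\cC_s]\le C\|f\|_q$ for every $f$.
\item Suppose that at all times in $[s_1,s]$ we have $|\nu[Vh^2]|\le\ep\|h\|_*^2+\nu[Rh^2]$ for all $h$, with $\|R\|_q\le\ep$. Then $\EE^+[|\int_{s_1}^sV|;\cC_s]\le C\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $V'$ vanishes before $s_1$, and $\nu[V'h^2]\le\ep_0\|h\|_*^2$ afterwards. By Lemma \ref{L2}, $\|\varphi^{V'}_{s_1}\|\le C$. As in \cite{Gr}, we differentiate a norm with a varying exponent, here $r(s)=1+e^{-Q(s-s_1)}$.

Let $h$ be $(\varphi^{V'}_s)^{r/2}$ normalised so that $\|h\|=1$, and put $\mathrm{Ent}=\nu[h^2\log h^2]$. The entropy inequality and Lemma \ref{static} give $\cM(h)\le C(\mathrm{Ent}+1)$. By (\ref{Lr}) and the first part of Lemma \ref{form},
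\[
r\frac d{ds}\log\|\varphi^{V'}_s\|_r\le(r-1)\Big(-\frac Qr\mathrm{Ent}+C(\mathrm{Ent}+1)-c\|h\|_*^2\Big)+r\ep_0\|h\|_*^2.
\]
Take $Q$ large and then $\ep_0$ small. The right side is then at most $C$, so $\|\varphi^{V'}_s\|_{r(2/3)}\le C$.

For (i), take $V'=0$ and let $q$ be conjugate to $r(2/3)$. For (ii), take $V'=(\ep_0/\ep)(\pm V-R)$ on $[s_1,s]$. This gives $\EE^+[e^{\int V'};\cC_s]\le C$, and (i) bounds $\int|R|$.
\end{proof}

\subsection{Fluctuations under $\PP^+$}
For bounded $\psi$, put $Y_s(\psi)=N^{-1/2}\sum_{i\in\ZZ}\psi(x_i)\xi_i(s)$.

\begin{lemma}\label{converge}
Fix $s\in(0,2/3]$ and intervals $I_1,\dots,I_l\subset\RR$, possibly unbounded. Under $\PP^+$, the vector $(\int_{s_0}^sW,\,Y_s(1_{I_1}),\dots,Y_s(1_{I_l}))$ converges in law. The limit depends on $a_\infty$ but not on $\lambda$.
\end{lemma}
\begin{proof}
We stop all processes when $\cC$ fails, which is harmless by Lemma \ref{confine}.

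\emph{Linear statistics.} Given a terminal value in $C_c^\infty$ at time $s$, let $\psi_u$ be the bounded solution of $\partial_u\psi+\half\psi_{xx}+(1-2\rho)b\psi_x=0$, with the coefficients for $\kappa=0$. Parabolic estimates as before give $\psi\in\cS^0$. By Lemma \ref{L2} and (\ref{ros}), at a small fixed time $s_1$,
\[
\EE^+[|Y_{s_1}(\psi_{s_1})|;\cC_{s_1}]\le Cs_1^{-1/8}s_1^{1/4}.
\]
On $[s_1,s]$ we have $n\asymp N$, and the drift of $Y_u(\psi_u)$ is
\[
N^{-1/2}\Big(O(1)+\sum c_i\xi_i-\sum(b\psi_x)_i\xi_i\xi_{i+1}+\sum c_i'\xi_i\xi_{i+1}\Big).
\]
Here $c_i,c'_i=O(N^{C\delta-1/2})$, by the equation for $\psi$. The $O(1)$ term comes from the errors in (\ref{cont}). The sequence $N^{-C\delta}b\psi_x$ is admissible. So (\ref{one}) and Lemma \ref{form} give $[\text{drift}]\to0$, and the integrated drift tends to zero by Lemma \ref{later}(ii).

The martingale part has vanishing jumps. Its predictable quadratic variation is
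\[
(1+o(1))\int_{s_1}^s\frac1{2N}\sum_i\psi_x(x_i,u)^2(\eta_i-\eta_{i+1})^2\,du+o(1).
\]
By Lemma \ref{later}(i) and (\ref{ros}), this converges in probability to $\int_{s_1}^s\int\sigma\psi_x^2$, evaluated at $\kappa=0$, $a=a_\infty$. Joint brackets behave in the same way. Apply the martingale central limit theorem and let $s_1\to0$. Any finite family of variables $Y_u(\psi)$, at possibly different times, thus has a Gaussian limit not depending on $\lambda$. Indicators of intervals are reached by approximation in $L^2(\sigma\,dx)$, again using Lemma \ref{later}(i) and (\ref{ros}).

\emph{The integral of $W$.} Lemma \ref{L2} applies to $V=\pm cs_1^{-1/4}W$ on $[s_0,s_1]$. Hence $\EE^+[|\int_{s_0}^{s_1}W|;\cC_{s_1}]\le Cs_1^{1/4}$.

On $[s_1,s]$, cut $\{|x|\le R\}$ into intervals of length $\zeta$ in $x$, with a cut at $0$. Cut the rest of the window along the blocks. Apply Lemma \ref{identity} with $g=\gamma$ to every interval, and put
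\[
W^{R,\zeta}=-\sum_{I\subset\{|x|\le R\}}\frac{\gamma_I}{|I|}\Big(S_I^2-\sum_I\sigma_i\Big),
\]
where $\gamma_I$ is the value at the left end of $I$. By (\ref{Wform}) and (\ref{one}),
\[
W-W^{R,\zeta}=-\sum\Xi_iJ_i+E+V,\qquad[V]\to0,
\]
where $E$ collects the terms $-E_I$ and the main terms of the outer intervals.

For the inner intervals, the $E_I$ are independent and centred under $\bar\nu$, with $L^q$ norms at most $C_R\zeta$. So their sum has norm at most $C_R\sqrt\zeta$. The inner intervals contribute at most $C_R\zeta$ to $\|n^{-2}\sum\Xi_i^2\|_q$. By (\ref{tail}), the outer intervals contribute at most $Ce^{-cR^2}$ to both $\|E\|_q$ and this norm. Now use (\ref{ibp}) in the form
\[
\Big|\nu\Big[h^2\sum\Xi_iJ_i\Big]\Big|\le\ep n^2\cE(h)+C\ep^{-1}\nu\Big[h^2n^{-2}\sum\Xi_i^2\Big].
\]
Lemma \ref{later}(ii) shows that $\int_{s_1}^s(W-W^{R,\zeta})\to0$ in probability as $t\to\infty$, then $\zeta\to0$, then $R\to\infty$.

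Finally, $W^{R,\zeta}$ is a quadratic polynomial in finitely many $Y_u(1_I)$, with converging coefficients and bounded second moments. Its time integral converges in law jointly with the $Y_s(1_{I_j})$, to a limit not depending on $\lambda$. To see this, truncate the variables and compute joint moments by Fubini's theorem, using the first part of the proof. Our vector is thus approximated in probability, arbitrarily well, by vectors converging to limits that do not depend on $\lambda$. The lemma follows.
\end{proof}

\subsection{Return probability and maximal distance}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{compact} and \ref{L2},
\[
\int_{1/3}^{2/3}\big|\nu_s[\varphi_s\varphi_{1-s}]-\nu_s[\varphi_s\,\cK\varphi_{1-s}]\big|\,ds\le C\ep.
\]
Take two independent copies $\eta,\eta'$ of the process under $\PP^+$. Then $\nu_s[\varphi_s\cK\varphi_{1-s}]$ is the expectation of
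\[
\cK(\eta(s),\eta'(1-s))\exp\Big(\int_{s_0}^sW(\eta(u),u)\,du+\int_{s_0}^{1-s}W(\eta'(u),u)\,du\Big)
\]
on the event that both stay in the window. This variable is bounded in $L^2$, by Lemma \ref{L2} with $V=2W$. By Lemma \ref{converge}, its expectation converges for each $s$ to a limit not depending on $\lambda$. So the same is true of $\int_{1/3}^{2/3}\nu_s[\varphi_s\varphi_{1-s}]\,ds$.

Also $\sqrt Nw_s\to(2\pi\int\sigma\,dx)^{-1/2}$, uniformly for these $s$. Lemma \ref{glue} and (\ref{expand}) now give
\begin{equation}\label{Zlimit}
Z(\lambda)=(K+o(1))\,N^{1/2}\exp\big(-N\cI(a)+\lambda N^{1/2}\Delta(a)+\half\lambda^2v(a)\big),
\end{equation}
with $K=K(a_\infty)<\infty$ not depending on $\lambda$. We have $K>0$, because $\nu[\varphi_{1/2}^2]\ge\|\varphi_{1/2}\|_1^2$, and $\|\varphi_{1/2}\|_1$ has a positive limit by Lemma \ref{converge}.

Taking $\lambda=0$ and using Lemma \ref{confine} proves (a). Dividing (\ref{Zlimit}) by $Z(0)$ gives convergence of moment generating functions. So for the bridge,
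\begin{equation}\label{midclt}
t^{-3/4}(D_{t/2}-\Delta(a)t)\Longrightarrow N(0,v(a_\infty)).
\end{equation}

From now on $\lambda=0$. Let $F$ be an event determined by $(\eta(s))_{s\le1/2}$. By Lemma \ref{L2}, we can choose $s\in(1/2,2/3)$, depending on $t$, with $\|\varphi_{1-s}\|_*\le C$. Define $\varphi_{s,F}$ like $\varphi_s$, but on the event $F$. Then $\varphi_{s,F}\le\varphi_s$, and $\|\varphi_{s,F}\|_1\le C\PP^+(F\cap\cC_{1/2})^{1/2}$ by Cauchy--Schwarz. The proof of Lemma \ref{glue}, together with Lemma \ref{compact}, gives
\begin{equation}\label{contig}
\PP(F\mid\cC_1,X_t=O)\le C\nu_s[\varphi_{s,F}\,\varphi_{1-s}]\le C\ep+C_\ep\PP^+(F\cap\cC_{1/2})^{1/2}.
\end{equation}
So tightness passes from $\PP^+$ to the first half of the bridge, and by time reversal to the second half. With Lemma \ref{converge}, this proves (c).

Let $\bar D(s)=N^{-3/2}(D_{ts}-N^2d(s))$. On $\cC_{s_0}$ this is $o(1)$ for $s\le s_0$. Afterwards, in the window, each rate under $\PP^+$ is $N^2(\half+O(\jy/N))$. The terms $\half$ contribute exactly $N^2/2$ to the drift of $D$. Since $d'=\half+\int\sigma b$, the drift of $\bar D$ is
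\[
O(N^{-1/2})+N^{-1/2}\sum c_i\xi_i+N^{-1/2}\sum c'_i\xi_i\xi_{i+1},\qquad|c_i|+|c_i'|\le C\langle y_i\rangle.
\]
By (\ref{ros}), its $L^q(\nu_s)$ norms are $O(s^{1/4})$. By Lemmas \ref{L2} and \ref{later}(i), its second moment under $\PP^+$ is bounded on $[s_0,1/2]$.

The martingale part has jumps of size $N^{-3/2}$. Its predictable quadratic variation grows at rate at most $CN^{-1}\sum_i(\eta_i-\eta_{i+1})^2$, whose second moment is bounded in the same way. Hence $\bar D$ is tight on $[0,1/2]$ under $\PP^+$, with continuous limits. By (\ref{contig}) and time reversal, the same holds on $[0,1]$ for the bridge.

Now $D_{ts}=N^2(d(s)+N^{-1/2}\bar D(s))$. By Lemma \ref{action}, the limiting function $d$ has its unique maximum at $1/2$. So any maximising time $s_*$ tends to $1/2$ in probability, and
\[
0\le N^{-3/2}\big(\max_uD_u-D_{t/2}\big)\le\bar D(s_*)-\bar D(\half)\to0
\]
in probability. With (\ref{midclt}), this proves (b).
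\end{proof}

\section{$|p-1/2|\gg t^{-1/2}$}\label{large}
\begin{theorem}\label{strong}
Let $t\to\infty$ and $a\to\infty$, with $p$ bounded away from $0$ and $1$. Put
\[
k_*=\Big(\frac{\pi c(p)}{\sqrt6}+\sqrt{c(p)\log t}\Big)^2.
\]
Given $X_t=O$, we have $\max_{u\le t}D_u/k_*\to1$ in probability.
\end{theorem}
\begin{proof}
Let $\theta=1/c(p)$. The stationary law is $\mu(\eta)=\mu(O)e^{-\theta D(\eta)}$, where $\mu(O)=\prod_{j\ge1}(1-e^{-j\theta})$. By reversibility, $\PP(X_u=O)$ decreases to $\mu(O)$. Put $\alpha=\pi/\sqrt{6\theta}$ and $w=\sqrt{\log t}$, so that $\sqrt{\theta k_*}=\alpha+w$. We have $\log\mu(O)=-\alpha^2+O(1+|\log\theta|)$. The Hardy--Ramanujan formula for the number of partitions then gives
\begin{equation}\label{stat}
\log\mu(D=k)=-(\sqrt{\theta k}-\alpha)^2+O\big(\log(2+k)+|\log\theta|\big).
\end{equation}

For the upper bound, let $k=\lceil(1+\ep)^2k_*\rceil$. The bridge is dominated by the stationary process. By Lemma \ref{facts}(i) and reversibility, that process reaches distance $k$ by time $t$ with probability at most $\mu(D\ge k)+t\sqrt{2k}\,\mu(D=k)$. The square in (\ref{stat}) is at least $\log t+\ep^2(\alpha+w)^2$, and the error is $O(\log(\alpha+w))$. So this probability tends to zero.

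For the lower bound, we pass to subsequences and consider two cases.

Suppose first that $\theta\log t\to0$, so that $k_*\sim\pi^2/(6\theta^2)$. For each fixed $Q>0$, eventually $t/2\ge4Q^2/\theta^2$. Theorem \ref{main}(a), applied at time $4Q^2/\theta^2$, gives
\[
\limsup\theta\log\PP(X_{t/2}=O)\le-2Q\cI(Q).
\]
The right side tends to $-\pi^2/6$ as $Q\to\infty$. So $\PP(X_{t/2}=O)/\mu(O)=e^{o(1/\theta)}$. By Lemma \ref{facts}(ii), the density of the midpoint of the bridge with respect to $\mu$ is
\[
\frac{\PP^\eta(X_{t/2}=O)^2}{\mu(O)\PP(X_t=O)}\le\Big(\frac{\PP(X_{t/2}=O)}{\mu(O)}\Big)^2=e^{o(1/\theta)}.
\]
By (\ref{stat}), $\mu(D\le(1-\ep)k_*)\le e^{-c_\ep/\theta}$, which settles this case.

Suppose instead that $\theta\log t\ge c$. Then $\alpha\le Cw$ and $\mu(O)\ge t^{-C}$. For small $\ep$ and $k=\lfloor(1-\ep)^2k_*\rfloor$, (\ref{stat}) gives $\mu(D\ge k)\ge2t^{-1+\ep}$.

On a segment of $l$ sites, neither empty nor full, the process has spectral gap $1-2\sqrt{p(1-p)}\cos(\pi/l)$ \cite{KN}. Letting $l\to\infty$ in the Poincar\'e inequality shows that the gap on $\cU_0$ is at least $c\theta^2$. So at time $T=(\log t)^4$, the law of the process from $O$ is within $\mu(O)^{-1/2}e^{-c\theta^2T}=o(1/t)$ of $\mu$ in total variation. By monotonicity, from any state the process has $D\ge k$ after time $T$ with probability at least $t^{-1+\ep}$. It therefore stays below $k$ throughout $[0,t]$ with probability at most $\exp(-t^\ep/2T)$. This is $o(\mu(O))$, and so $o(\PP(X_t=O))$.
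\end{proof}

\section{Further remarks and questions}\label{open}
\begin{enumerate}[(i)]
\item Theorems \ref{main} and \ref{strong} together determine the maximal distance to first order for every $p=p(t)$ bounded away from $0$ and $1$. Parts (b) and (c) of Theorem \ref{main} answer question (iv) of \cite{FM}, with the order of the fluctuations.
\item We have shown that $K(a)$ exists but have not evaluated it. Is there a closed form for $K(0)$, $\Delta(0)$ or $v(0)$?
\item For $a\to\infty$ we have only a law of large numbers. The maximum is then no longer tied to the midpoint. How does the Gaussian limit give way to extreme value statistics?
\item Our proofs say nothing directly about the rightmost particle. What is the limit law of its maximal position when $p=1/2$?
\end{enumerate}

\end{document}
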